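\documentclass[10pt]{scrartcl}

\usepackage[english]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Lemma,sibling=thm]{lemma}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\sharpP}{\textsf{\#P}}
\newcommand{\twoopt}{\textsc{\#2Opt}}

\title{Counting Locally Optimal Tours in the TSP: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Manthey and van Rhijn that a
complete graph with independent uniform edge weights has $O(1.2098^n\sqrt{n!})$
2-optimal tours in expectation. The proof consists of a parity argument and a
one-dimensional Gaussian integral. It works for all~$n$ and lowers the base
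to~$1.0751$. Completing a square lowers it further to~$0.853$, which proves their
conjectured bound of~$O(\sqrt{n!})$. We also shorten their proof that counting
2-optimal tours is \sharpP-complete.
\end{abstract}

\section{Introduction}

In the Travelling Salesperson Problem (TSP), one looks for a Hamiltonian cycle, or
\emph{tour}, of least weight in an edge-weighted graph. Since the problem is
\textsf{NP}-hard, it is often attacked by local search. The 2-opt heuristic, for
instance, keeps exchanging two edges of the current tour for two others as long as this
makes the tour lighter. The tours at which it can halt are called \emph{2-optimal}.

Rigorous work on 2-opt has mostly addressed how fast it halts and how good its output
is~\cite{CKT,EM,ERV}. Manthey and van Rhijn~\cite{MvR} asked how many 2-optimal tours
there are. They showed that computing this number is \sharpP-complete. Their main result
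is that, on $n=2^k+1$ vertices with independent uniform weights, its expectation is
$O(1.2098^n\sqrt{n!})$. They conjectured a bound of $O(\sqrt{n!})$. We are not aware of
another proof of their result, or of an improvement on it.

Their proof builds, in logarithmically many stages, one large family of exchanges that
insert pairwise different edges. This family uses the edges of the tour very unevenly,
and a direct estimate gives the base~$1.2534$. Reaching~$1.2098$ then takes a new
inequality for Gaussian orthant probabilities and two moment formulas for truncated
multivariate normal distributions. In all, the argument runs through thirteen lemmas.

We observe that no special family has to be built. Once a single edge of the tour is set
aside, parity splits \emph{all} remaining exchanges into two such families. Whatever the
weights on the tour are, one of the two accounts for at least half of the relevant sum.
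The resulting bound treats the edges almost evenly, so that the direct estimate already
beats~$1.2098$.

\subsection*{Results}

Let \twoopt{} be the problem of computing the number $f(H)$ of 2-optimal tours of a
weighted graph~$H$. We first reprove its hardness~\cite[Theorem~1.2]{MvR}.

\begin{restatable}{thm}{hardness}\label{thm:hard}
The problem \twoopt{} is \sharpP-complete, already for complete graphs with weights
in~$\{0,1\}$.
\end{restatable}

A \emph{path cover} of size~$\ell$ of a graph is a set of $\ell$ paths whose vertex sets
partition the vertices. Single vertices count as paths. A variant of the reduction gives
the finer statement~\cite[Theorem~1.1]{MvR}, and repairs a miscount in its original proof.

\begin{restatable}{thm}{covers}\label{thm:covers}
Given a graph $G$ on $n$ vertices, the numbers of path covers of~$G$ of sizes
$1,\dots,n$ can be computed in polynomial time from $n$ values of~$f$ on complete
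weighted graphs.
\end{restatable}

Our main contribution is the proof of the next theorem. It contains the main
result~\cite[Theorem~1.3]{MvR}, with a smaller base and without the restriction to
$n=2^k+1$. The whole proof is in Section~\ref{sec:parity}, and does not depend on
Section~\ref{sec:complexity}.

\begin{restatable}{thm}{mainbound}\label{thm:main}
Give the edges of the complete graph on $n\ge5$ vertices independent $U[0,1]$ weights.
The expected number of 2-optimal tours is at most
\[
  \frac{(n-1)!}{2}\left(\frac{\pi}{n-4}\right)^{(n-1)/2}
  = O\bigl(1.0751^n\sqrt{n!}\bigr).
\]
\end{restatable}

A few more lines settle the conjecture. They also confirm that the base is less than
one, a possibility that Manthey and van Rhijn raised on numerical grounds.

\begin{restatable}{thm}{conjbound}\label{thm:conj}
In the setting of Theorem~\ref{thm:main}, the expected number of 2-optimal tours is
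$O\bigl(0.853^n\sqrt{n!}\bigr)$.
\end{restatable}

\section{Preliminaries}

Tours are undirected, so the complete graph on $n$ vertices has $\frac12(n-1)!$ of them.
The edges outside a tour~$T$ are its \emph{chords}. Traverse $T$ in one direction, and let
$ab$ and $cd$ be vertex-disjoint edges of~$T$, where $b$ follows~$a$ and $d$ follows~$c$.
Replacing them by the chords $ac$ and $bd$ produces another tour. This operation is a
\emph{2-change}, and it is \emph{improving} if it strictly lowers the weight. A tour is
\emph{2-optimal} if it has no improving 2-change.

We write $w$ for the weight function and $(m)_r=m(m-1)\cdots(m-r+1)$. Stirling's formula
gives $\sqrt{n!}=O(n^{1/4}(n/e)^{n/2})$. Hence, for every fixed~$r$,
\begin{equation}\label{eq:stirling}
  \frac{(n-1)!}{(n-r)^{(n-1)/2}}
  = O\left(\frac{n!}{n^{(n+1)/2}}\right)
  = O\bigl(e^{-n/2}\sqrt{n!}\bigr).
\end{equation}

As in~\cite{MvR}, \sharpP-completeness refers to polynomial-time Turing reductions, and
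we start from the classical fact that counting the Hamiltonian paths of an undirected
graph is \sharpP-complete~\cite{Valiant,LOT}.

\section{Complexity of Exact Counting}\label{sec:complexity}

We keep the plan of Manthey and van Rhijn, which is to add a large set $S$ of new
vertices and vary its size. Dyer, Frieze and Jerrum~\cite{DFJ} used the same device for
Hamiltonian cycles in dense graphs. Our weights make the case analysis of~\cite{MvR}
unnecessary, and polynomial interpolation replaces the determinant argument.

\begin{lemma}\label{lem:insert}
Let $S$ be a set of $m\ge3$ vertices of a complete graph. Let $\mathcal P$ be a path
cover of the other vertices by $r$ paths, of which $j$ have at least one edge. Exactly
$\frac12(m-1)!\,2^j(m)_r$ tours leave $\mathcal P$ when $S$ is deleted.
\end{lemma}

\begin{proof}
Arrange $S$ in a directed cycle, orient the paths, and put them into distinct gaps of the
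cycle. This produces each of the tours once in each direction.
\end{proof}

\hardness*

\begin{proof}
The problem is in \sharpP{} because 2-optimality can be tested in polynomial time. For
hardness, let $G=(V,E)$ have $n\ge2$ vertices, and add a set $S$ of $m>n$ vertices. Let
$H_m$ be the complete graph on $V\cup S$ in which the non-edges of~$G$ have weight~$1$
and all other edges have weight~$0$.

A tour of weight~$0$ is 2-optimal. Any other tour contains an edge of weight~$1$
inside~$V$ and, as $m>n$, an edge inside~$S$. The 2-change that removes these two edges
adds two edges of weight~$0$, so it is improving. Thus the 2-optimal tours are exactly
those that leave a path cover of~$G$ when $S$ is deleted. By Lemma~\ref{lem:insert},
\[
  \frac{2f(H_m)}{(m-1)!}=\sum_{\ell=1}^n d_\ell\,(m)_\ell =: p(m),
\]
where $d_\ell$ is the number of covers of $G$ by $\ell$ directed paths. The
polynomial~$p$ has degree at most~$n$ and $p(0)=0$, so we can interpolate it from its
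values at $m=n+1,\dots,2n$. Finally, $p(1)=d_1$ is twice the number of Hamiltonian paths
of~$G$.
\end{proof}

The polynomial $p$ is a specialization of the cover polynomial of Chung and
Graham~\cite{CG}. Note that $d_\ell$ need not be $2^\ell$ times the number of path covers
of size~$\ell$, since a single vertex has only one orientation. Lemma~3.2 in the arXiv
version of~\cite{MvR} overlooks this: for two isolated vertices and $m=3$ it gives $24$
tours, whereas there are~$6$. To count undirected covers, we therefore force every path
to grow by one vertex at each end.

\covers*

\begin{proof}
Add to $G=(V,E)$ two \emph{copies} $v',v''$ of each $v\in V$, and a set $S$ of $m>3n$
further vertices. Let $H'_m$ be the complete graph on all these vertices, with weight
\begin{itemize}
  \item $0$ on $E$, on the edges $vv'$, inside~$S$, and between $S$ and the copies;
  \item $1$ on the edges $vv''$;
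  \item $2$ between $S$ and $V$;
  \item $5$ on all other edges.
\end{itemize}
We claim that a tour $T$ is 2-optimal if and only if (i)~all its edges have weight at
most~$1$, and (ii)~$vv''\in T$ implies $vv'\in T$.

Let $T$ be 2-optimal. It contains an edge inside~$S$. So it contains no edge of
weight~$5$, as removing both would add weight at most~$4$. Hence a copy $c$ of $v$ with
$vc\notin T$ has both of its tour neighbours in~$S$. If moreover $vx\in T$ with
$x\in S\cup\{v''\}$, then a 2-change replaces $vx$ and $cs$ by $vc$ and $xs$, for one of
these neighbours~$s$. Since $w(cs)=w(xs)=0$, we get $w(vc)\ge w(vx)$. This excludes
$x\in S$, for then at least one copy of $v$ could serve as~$c$. It also excludes
$x=v''$ with $c=v'$. So (i) and~(ii) hold.

Conversely, assume (i) and (ii). An improving 2-change must replace some $vv''$ and
another edge $uy$ by chords $vu$ and $v''y$ of total weight at most~$1$. As
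$vv',vv''\in T$, this forces $u\in V$ and $y\in S$. Then $w(uy)=2$, against~(i). This
proves the claim.

By the claim, $T$ is 2-optimal exactly if deleting $S$ leaves a path cover of~$G$,
extended as follows. A single vertex $v$ becomes $v'vv''$, a longer path $u\cdots v$
becomes $u'u\cdots vv'$, and the unused copies are isolated. A cover of size $\ell$ thus
gives $\ell$ paths with edges and $2n-2\ell$ single vertices. If $G$ has $a_\ell$ path
covers of size~$\ell$, then Lemma~\ref{lem:insert} and
$(m)_{2n-\ell}=(m)_n(m-n)_{n-\ell}$ yield
\[
  \frac{2f(H'_m)}{(m-1)!\,(m)_n}=\sum_{\ell=1}^n 2^\ell a_\ell\,(m-n)_{n-\ell}.
\]
We interpolate this polynomial in $m$ from its values at $m=3n+1,\dots,4n$. The
polynomials $(m-n)_{n-\ell}$ have degrees $n-1,\dots,0$, so they form a basis, and
expanding in it gives every~$a_\ell$.
\end{proof}

\section{The Number of 2-Optima in Random Instances}\label{sec:random}

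We fix a tour and condition on the weights of its edges. Then 2-changes without common
chords are improving independently of each other. This starting point is taken from
Manthey and van Rhijn~\cite[Lemma~4.1]{MvR}, and Engels and Manthey~\cite{EM} used it
earlier to bound the approximation ratio. Splitting dependent events into independent
classes is also a standard device; see Janson~\cite{Janson}. What we add is the
observation that two classes suffice here, and that this makes the rest of the machinery
unnecessary.

\subsection{Splitting the 2-Changes by Parity}\label{sec:parity}

Fix a tour $T=v_1v_2\cdots v_nv_1$, and let $x_i=w(v_iv_{i+1})$ for $1\le i\le n-1$. The
edge $v_nv_1$ plays no role. Put
\[
  P=\{(i,j) : 1\le i,\ i+2\le j\le n-1\}
  \qquad\text{and}\qquad
  Q(x)=\sum_{(i,j)\in P}(x_i+x_j)^2 .
\]

\begin{lemma}\label{lem:key}
For $x\in[0,1]^{n-1}$, we have $\prob(T\text{ is 2-optimal}\mid x)\le e^{-Q(x)/4}$.
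\end{lemma}

\begin{proof}
We first reprove a tail bound from~\cite{MvR}. If $X,Y\sim U[0,1]$ are independent, then
\begin{equation}\label{eq:tail}
  \prob(X+Y\ge t)\le e^{-t^2/2}\qquad\text{for }0\le t\le2 .
\end{equation}
Indeed, for $t\le1$ the probability is $1-t^2/2\le e^{-t^2/2}$. For $1\le t\le2$ it is
$\frac12(2-t)^2$, and $2-t\le e^{1-t}$ bounds this by
$\frac12e^{2-2t}=\frac12e^{(2-t)^2/2}e^{-t^2/2}\le\frac12\sqrt e\,e^{-t^2/2}\le e^{-t^2/2}$.

Each $(i,j)\in P$ defines a 2-change, which removes weight $x_i+x_j$ and adds the chords
$v_iv_j$ and $v_{i+1}v_{j+1}$. A chord $v_av_b$ with $a<b$ can therefore be added only by
the pairs $(a,b)$ and $(a-1,b-1)$. So if we split $P$ into two classes by the parity
of~$i$, then no two 2-changes of one class share a chord.

Given $x$, let $P'$ be a class that contributes at least half of the sum~$Q(x)$. The
chord weights are still independent and uniform after conditioning on~$x$. If $T$ is
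2-optimal, then no 2-change of $P'$ is improving, and so by~\eqref{eq:tail},
\begin{align*}
  \prob(T\text{ is 2-optimal}\mid x)
  &\le\prod_{(i,j)\in P'}\prob\bigl(w(v_iv_j)+w(v_{i+1}v_{j+1})\ge x_i+x_j \bigm| x\bigr)\\
  &\le\prod_{(i,j)\in P'}e^{-(x_i+x_j)^2/2}
  \le e^{-Q(x)/4}.\qedhere
\end{align*}
\end{proof}

\mainbound*

\begin{proof}
In $P$, each index $i$ is paired with all indices other than $i-1$, $i$ and $i+1$, hence
with at least $n-4$ of them. As $(x_i+x_j)^2\ge x_i^2+x_j^2$, we get
$Q(x)\ge(n-4)\sum_i x_i^2$. Integrating Lemma~\ref{lem:key} over $x$ gives
\[
  \prob(T\text{ is 2-optimal})
  \le\left(\int_0^\infty e^{-(n-4)t^2/4}\dd t\right)^{n-1}
  =\left(\frac{\pi}{n-4}\right)^{(n-1)/2}.
\]
Summing over the $\frac12(n-1)!$ tours gives the stated bound. By~\eqref{eq:stirling} it
is $O((\pi/e)^{n/2}\sqrt{n!})$, and $\sqrt{\pi/e}<1.0751$.
\end{proof}

\subsection{Keeping the Cross Terms}

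The last proof discarded the products $x_ix_j$. Together they are close to a perfect
square, and bounding that square by a tangent line keeps the integral one-dimensional.

\conjbound*

\begin{proof}
Let $n\ge8$, $k=n-7$ and $s=\sum_i x_i$. The sum of $(x_i+x_j)^2$ over all
$1\le i<j\le n-1$ equals $(n-3)\sum_i x_i^2+s^2$. The pairs missing from $P$ are the
pairs $(i,i+1)$. Since $(x_i+x_{i+1})^2\le2x_i^2+2x_{i+1}^2$, they contribute at most
$4\sum_i x_i^2$. Hence
\[
  Q(x)\ge k\sum_i x_i^2+s^2 .
\]
Put $u_i=\sqrt{k/2}\,x_i$. From $(s-\sqrt{k/2})^2\ge0$ we get $s^2\ge2\sum_i u_i-k/2$.
As $k\le n-1$, it follows that
\[
  \frac{Q(x)}4\ge\frac12\sum_{i=1}^{n-1}(u_i^2+u_i)-\frac k8
  \ge\sum_{i=1}^{n-1}\left(\frac12\Bigl(u_i+\frac12\Bigr)^2-\frac14\right).
\]
Integrating Lemma~\ref{lem:key} now gives
$\prob(T\text{ is 2-optimal})\le\bigl(\sqrt{2/k}\,e^{1/4}J\bigr)^{n-1}$, where
\[
  J=\int_{1/2}^\infty e^{-t^2/2}\dd t
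  \le\sqrt{\frac\pi2}-\int_0^{1/2}\Bigl(1-\frac{t^2}2\Bigr)\dd t
  =\sqrt{\frac\pi2}-\frac{23}{48}<0.7742 .
\]
By~\eqref{eq:stirling}, the expected number of 2-optimal tours is $O(c^n\sqrt{n!})$ with
$c=\sqrt2\,e^{-1/4}J<1.1014\cdot0.7742<0.853$.
\end{proof}

\section{Discussion}

The gain over~\cite{MvR} comes from balance. In the family constructed there, the number
of 2-changes that use a given edge ranges from $0$ to about~$n$, and the nonzero values
have geometric mean about~$n/e$. Lemma~\ref{lem:key} in effect gives every edge about
$n/2$ of them. This improves the base of the direct estimate by a factor~$\sqrt{e/2}$,
from $\sqrt{\pi/2}$ to $\sqrt{\pi/e}$. The orthant inequality~\cite[Theorem~1.4]{MvR} is
then no longer needed, and we do not reprove it.

\paragraph{Limitations.}
We do not claim that the base $0.853$ is optimal, since Lemma~\ref{lem:key} ignores one of
the two classes. However, at most an exponential factor remains to be gained. To see this,
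we use Harris' inequality~\cite{Harris}: for increasing events in independent random
variables, the probability of the intersection is at least the product of the
probabilities.

With probability $n^{-n/2}$, all edges of $T$ have weight at most $1/\sqrt n$. In that
case $T$ is 2-optimal provided that each of its $n(n-3)/2$ 2-changes adds weight at least
$2/\sqrt n$. These are increasing events in the chord weights, each of probability
$1-2/n\ge e^{-2/(n-2)}$ for $n\ge4$. So they all hold with probability at least~$e^{-n}$.
The expected number of 2-optimal tours is therefore at least
\[
  \tfrac12(n-1)!\,n^{-n/2}e^{-n}\ge\frac{e^{-3n/2}}{2n}\sqrt{n!}
  =\Omega\bigl(0.22^n\sqrt{n!}\bigr).
\]
We have not determined the exact base, nor whether a typical instance has about as many
2-optimal tours as the expectation suggests.

\end{document}
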